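\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}^{\lambda,\ell}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Higher symmetries via translation invariants]
{Higher symmetries of the powers of the Laplacian via translation invariants}
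\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Higher symmetry, Laplacian, Conformal Killing tensor, Equivariant quantization.}
\subjclass[2020]{58J70, 53C18, 17B10, 53D55}

\begin{abstract}
We give a short proof of Michel's theorem that conformally equivariant
quantization identifies generalized conformal Killing tensors with the higher
symmetries of the conformal powers of the Laplacian, on a conformally flat
manifold. As modules over the conformal Lie algebra, the first space is
generated by the constant tensors and the second by the operators with constant
coefficients. Quantization matches these generators, and the theorem follows.
The argument is the same for all powers, all signatures and all dimensions
$n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

A differential operator $D$ is a \textit{higher symmetry} of a differential
operator $P$ if $PD=D'P$ for some differential operator $D'$. It then acts on
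the solutions of $P\phi=0$. The left multiples of $P$ are higher symmetries
that act by zero, and the classification problem is posed modulo these. When
$P$ is a power $\Delta^\ell$ of the Laplacian of $\bbR^{p,q}$, two families of
symmetries are at hand: the operators with constant coefficients, and the Lie
derivatives along the conformal Lie algebra $\fg=\mathrm{o}(p+1,q+1)$, acting
on densities of weight $\lambda=\frac{n-2\ell}{2n}$, where $n=p+q$.

The problem has been treated many times. After the study of second order
symmetries on $\bbR^3$ by Boyer, Kalnins and Miller \cite{BKM76}, and results
of Shapovalov and Shirokov \cite{SSh92}, the ambient method led to a complete
answer for $\ell=1$, due to Eastwood \cite{Eas05}, and for $\ell=2$, due to
Eastwood and Leistner \cite{ELe08}. Gover and \v{S}ilhan settled the general
case by tractor calculus \cite{GSi12}: the symmetries are parametrized by the
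$s$-generalized conformal Killing tensors with $s<\ell$. Other approaches use
BRST techniques \cite{BGr13}, differential operators on a non-reduced quadric
together with highest weight modules \cite{LSt17}, or, for $\ell=1$ and $n$
even, $\cD$-modules on the projective quadric \cite{Sli26}.

Michel proved a more precise result \cite[Theorem 3.8]{Mic14}. The
parametrization is given by the conformally equivariant quantization of Duval,
Lecomte and Ovsienko \cite{DLO99}, and $D'$ is the quantization of the same
tensor in the dual weight. His proof rests on the classification of the
invariant operators between modules of symbols, on the list of weights for
which quantization fails, and on the irreducibility of the spaces of
generalized conformal Killing tensors, deduced from the
Bernstein--Gelfand--Gelfand--Lepowsky resolution \cite{Lep77}. Large values of
$\ell$ need a separate discussion.

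In this paper we prove Michel's theorem without any of these ingredients. In
bounded degree, both the symmetries and the tensors form finite dimensional
$\fg$-modules, and such a module is generated by its translation invariant
vectors. Everything can therefore be checked on constant tensors, where
quantization is the substitution $K(\xi)\mapsto K(\partial)$ and the theorem
says that $K(\partial)$ commutes with $\Delta^\ell$. We use Weyl's complete
reducibility theorem, the Nullstellensatz and the decomposition of polynomials
into harmonics. The only other result we quote is the existence and uniqueness
of the quantization, without which the theorem cannot be stated. It plays no
role in the description of either of the two spaces.

The individual tools are not new. Bounding symmetries through their principal
symbols goes back at least to \cite{Eas05}, and the finiteness criterion of
Lemma~\ref{finite} is classical \cite{Spe69,Smi70}. Invariance under
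translations and dilations is already exploited in \cite{SSh92}, finiteness
under $\fg$ is central in \cite{LSt17}, and the nilpotent action of
$\ad\Delta$ is studied for $\ell=1$ in \cite{Sli26}. Our contribution is to
assemble these ideas into a short proof of the whole theorem.

The paper is organized as follows.

Section 2 introduces the modules of symbols and of operators, recalls the
quantization, and proves two general lemmas.

In Section 3 we find generators for the module of higher symmetries and for the
module of generalized conformal Killing tensors, and deduce the theorem.

Section 4 derives from these generators that both spaces are generated by $\fg$
as algebras, and describes the correspondence without appeal to \cite{DLO99}.

\section{Conformal modules of symbols and of differential operators}

As in \cite{Mic14}, the question is local. We work in a conformal chart of a
conformally flat manifold, that is, on a connected open set
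$U\subset\bbR^{p,q}$ with $n=p+q\geq3$. Indices are moved with the flat metric
$\eta$, and densities are trivialized by its volume form. We fix an integer
$\ell\geq1$ and set
$$
\lambda=\frac{n-2\ell}{2n},\qquad \mu=\frac{n+2\ell}{2n}.
$$

\subsection{Symbols and operators}

Let $\cS=\mathcal C^\infty(U)\otimes\bbR[\xi_1,\ldots,\xi_n]$ be the algebra of
symbols, graded by the degree in $\xi$ as $\cS=\bigoplus_k\cS_k$. Let
$\cD=\bigcup_k\cD_k$ be the algebra of differential operators on $U$, filtered
by the order, with principal symbol maps $\sigma_k:\cD_k\to\cS_k$. We write
$\bbR[\xi]\subset\cS$ and $\bbR[\partial]\subset\cD$ for the elements with
constant coefficients, and put
$$
R=\xi^i\xi_i,\qquad G=\xi^i\partial_i,\qquad \Delta=\partial^i\partial_i .
$$
The operator $G$ acts on $\cS$ and commutes with multiplication by $R$. For
$D\in\cD_k$ we have $[\Delta,D]\in\cD_{k+1}$ and
\begin{equation}\label{bracket}
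\sigma_{k+1}([\Delta,D])=2G\sigma_k(D).
\end{equation}

A symbol is \textit{traceless} if it is harmonic in $\xi$. The harmonic
decomposition reads $\cS_k=\bigoplus_{2s\leq k}\cS_{k,s}$, where $\cS_{k,s}$
consists of the products $R^sK$ with $K$ traceless of degree $k-2s$. The ideal
$(R^\ell)$ of $\cS$ is the sum of the $\cS_{k,s}$ with $s\geq\ell$.

In our chart, the $\ell$-th conformal power of the Laplacian is
$P_\ell=\Delta^\ell$, and we set $(P_\ell)=\cD P_\ell$. The normal ordering
$\cN:a(x)\xi^\alpha\mapsto a(x)\partial^\alpha$ is a bijection from $\cS$ to
$\cD$ satisfying $\cN(SR^\ell)=\cN(S)P_\ell$. Hence
\begin{equation}\label{ideal}
(P_\ell)=\cN\big((R^\ell)\big),\qquad
\sigma_k\big((P_\ell)\cap\cD_k\big)=(R^\ell)\cap\cS_k .
\end{equation}

\subsection{Actions of the conformal Lie algebra}

The semisimple Lie algebra $\fg\simeq\mathrm{o}(p+1,q+1)$ consists of the
vector fields $X$ such that
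\begin{equation}\label{CKV}
\partial_iX_j+\partial_jX_i=2f\eta_{ij},\qquad f=\tfrac1n\Div X.
\end{equation}
Their coefficients are polynomials of degree at most two, so $f$ is affine.
This Lie algebra contains the space $\ft$ spanned by the translations
$\partial_i$, and the dilation $E=x^i\partial_i$, with
$[E,\partial_i]=-\partial_i$.

It acts on $\nu$-densities by $L^\nu_X=X+n\nu f$. We denote by
$\cD^{\nu,\nu'}$ the space $\cD$ with the action
$X\cdot D=L_X^{\nu'}D-DL_X^\nu$, which preserves each $\cD_k$. On $\cS$ it acts
by the Lie derivative
$$
L_X=X^i\partial_i-\xi_j(\partial_iX^j)\,\partial_{\xi_i}.
$$
By \eqref{CKV}, the second term is, in each fiber, an infinitesimal rotation
plus a dilation. So $L_X$ preserves tracelessness and $L_XR=-2fR$, and each
$\cS_{k,s}$ is a submodule. In all these modules, translations act by
differentiating the coefficients.

Let us check the classical conformal invariance of $P_\ell$. The operator
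$H=(\partial^if)\partial_i$ commutes with $\Delta$, and \eqref{CKV} gives
$[\Delta,X]=2f\Delta+(2-n)H$ and $[\Delta,f]=2H$. By induction on $\ell$, for
all $w\in\bbR$,
$$
\Delta^\ell(X+wf)=\big(X+(w+2\ell)f\big)\Delta^\ell
+\ell(2w+2\ell-n)H\Delta^{\ell-1}.
$$
Taking $w=n\lambda$ we obtain
\begin{equation}\label{invariance}
P_\ell L^\lambda_X=L^\mu_XP_\ell .
\end{equation}
In particular, $(P_\ell)$ is a submodule of $\cD^{\lambda,\lambda}$.

\subsection{Equivariant quantization}

A \textit{quantization} is a linear map $\cQ:\cS\to\cD$ such that
$\cQ(S)\in\cD_k$ and $\sigma_k(\cQ(S))=S$ for all $k$ and all $S\in\cS_k$. Such
a map is bijective.

\begin{thm}[{\cite[Theorem 3.1]{DLO99}}]\label{DLO}
For each $\nu\in\bbR$, there is exactly one $\fg$-equivariant quantization
$\cQ^{\nu,\nu}:\cS\to\cD^{\nu,\nu}$.
\end{thm}

This is stated in \cite{DLO99} over $\bbC$; the real version follows because,
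by uniqueness, the map commutes with complex conjugation. On constant symbols,
\begin{equation}\label{constant}
\cQ^{\nu,\nu}(K)=K(\partial)\qquad\text{for all }K\in\bbR[\xi]
\text{ and }\nu\in\bbR .
\end{equation}
Indeed, let $K$ be homogeneous of degree $k$, so that $\ft\cdot K=0$ and
$L_EK=-kK$. By equivariance, $\cQ^{\nu,\nu}(K)$ has constant coefficients and
is homogeneous of degree $k$ in $\partial$. Its principal symbol is $K$.

\subsection{Finite dimensional modules}

For a subset $B$ of a $\fg$-module, let $\langle B\rangle$ be the submodule
generated by $B$. Let $V^\ft$ be the space of vectors of a module $V$ that are
killed by $\ft$.

\begin{lem}\label{generate}
A finite dimensional $\fg$-module $V$ satisfies $V=\langle V^\ft\rangle$.
\end{lem}
\begin{proof}
By Weyl's theorem, $\langle V^\ft\rangle$ has a $\fg$-stable complement $V'$.
Neither $V'$ nor $V'\otimes\bbC$ contains a non-zero vector killed by $\ft$.
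Suppose $V'\neq0$ and take an eigenvector of $E$ in $V'\otimes\bbC$ whose
eigenvalue has least real part. Since $\partial_i$ lowers the eigenvalue by
one, this vector is killed by $\ft$, a contradiction.
\end{proof}

\begin{lem}\label{finite}
For all integers $k\geq0$ and $N,m\geq1$, the space
$\{S\in\cS_k\mid G^NS\in(R^m)\}$ is finite dimensional modulo $(R^m)$.
\end{lem}
\begin{proof}
Let $W=\bigoplus_jW_j$ be the graded algebra $\bbC[\xi]/(R^m)$. The class of
$S$ is a smooth function $u:U\to W_k$, and the equation reads $A(\partial)u=0$,
where $A(\zeta)$ is the matrix of the multiplication by $(\xi^i\zeta_i)^N$ from
$W_k$ to $W_{k+N}$.

As $n\geq3$, the polynomial $R$ is irreducible over $\bbC$, hence coprime to
every non-zero linear form. So $A(\zeta)$ is injective for all
$\zeta\in\bbC^n\setminus\{0\}$, and its minors of size $\dim W_k$ have no
common zero outside the origin. By the Nullstellensatz, the ideal they generate
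contains all monomials of some degree $d$. By Cramer's rule, each of these
minors, evaluated at $\zeta=\partial$, kills $u$. Thus all derivatives of order
$d$ of $u$ vanish, and $u$ is a polynomial of degree less than $d$.
\end{proof}

\section{Classification of the higher symmetries of $P_\ell$}

\subsection{Generators for the higher symmetries}

\begin{defi}
An operator $D\in\cD^{\lambda,\lambda}$ is a higher symmetry of $P_\ell$ if
$P_\ell D\in(P_\ell)$. We denote by
$\cA\subset\cD^{\lambda,\lambda}/(P_\ell)$ the space of classes of higher
symmetries.
\end{defi}

The higher symmetries form an algebra. It contains $(P_\ell)$ and
$\bbR[\partial]$ and, by \eqref{invariance}, the operators $L_X^\lambda$. So
$\cA$ is a $\fg$-submodule of $\cD^{\lambda,\lambda}/(P_\ell)$.

\begin{prop}\label{quantum}
The $\fg$-module $\cA$ is generated by the classes of the operators in
$\bbR[\partial]$.
\end{prop}
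\begin{proof}
Let $\mathcal A_k$ be the submodule of classes of higher symmetries of order at
most $k$, with $\mathcal A_{-1}=0$. For a higher symmetry $D\in\cD_k$, consider
$$
(\ad\Delta)^{2\ell-1}D=\sum_{a+b=2\ell-1}(-1)^b\binom{2\ell-1}{b}
\Delta^aD\Delta^b .
$$
In each term $a\geq\ell$ or $b\geq\ell$. Since $\Delta^\ell D=D'\Delta^\ell$
for some $D'$, each term lies in $(P_\ell)$. By \eqref{bracket} and
\eqref{ideal} we get
$$
G^{2\ell-1}\sigma_k(D)\in(R^\ell).
$$
By Lemma~\ref{finite}, $\sigma_k(D)$ ranges over a finite dimensional space
modulo $(R^\ell)$. If $\sigma_k(D)\in(R^\ell)$, then \eqref{ideal} allows us to
lower the order of $D$ by subtracting an element of $(P_\ell)$, so the class of
$D$ lies in $\mathcal A_{k-1}$. Hence $\mathcal A_k/\mathcal A_{k-1}$ is finite
dimensional for all $k$, and so is $\mathcal A_k$.

By Lemma~\ref{generate}, $\cA=\bigcup_k\mathcal A_k$ is generated by
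translation invariant classes. The normal ordering commutes with translations
and identifies $\cD/(P_\ell)$ with
$\mathcal C^\infty(U)\otimes\big(\bbR[\xi]/(R^\ell)\big)$. As $U$ is connected,
the translation invariant classes are those of the operators in
$\bbR[\partial]$. All of these belong to $\cA$.
\end{proof}

\subsection{Generators for the generalized conformal Killing tensors}

We use the notion introduced by Nikitin and Prilipko \cite{NPr90}, with the
indexing of \cite{Mic14}.

\begin{defi}
The space $\cK_{k,s}$ of $s$-generalized conformal Killing $k$-tensors consists
of the symbols $R^sK\in\cS_{k,s}$ such that $G^{2s+1}K\in(R)$. We set
$\cK=\bigoplus_{k,s}\cK_{k,s}$, and denote by
$\cK^\ell\simeq\bigoplus_{k}\bigoplus_{s<\ell}\cK_{k,s}$ the image of $\cK$ in
$\cS/(R^\ell)$.
\end{defi}

In tensor notation, the condition says that the $(2s+1)$-fold symmetrized
derivative of the traceless tensor $K$ has no trace-free part.

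\begin{prop}\label{classical}
Each $\cK_{k,s}$ is a finite dimensional submodule of $\cS$, and
$\cK=\langle\bbR[\xi]\rangle$.
\end{prop}
\begin{proof}
Stability under $\fg$ is a variant of Bol's lemma \cite{Bol49}. Let $X\in\fg$
and $h=G(f)$. As $f$ is affine, $[G,f]=h$ and $[G,h]=0$. Moreover,
$$
[G,L_X]=2fG-R\,(\partial_if)\,\partial_{\xi_i},
$$
as one checks with \eqref{CKV} by applying both vector fields to the
coordinates $x^j$ and $\xi_j$. The operators $G$, $L_X$, $f$ and $h$ preserve
$(R)$, and on $\cS/(R)$ we have $[G,L_X]=2fG$. By induction on $N$, for all
$w\in\bbR$,
$$
G^N(L_X+wf)=\big(L_X+(w+2N)f\big)G^N+N(w+N-1)\,h\,G^{N-1}
\quad\text{on }\cS/(R).
$$
The last term vanishes for $w=-2s$ and $N=2s+1$. Since
$L_X(R^sK)=R^s(L_X-2sf)K$ and $(L_X-2sf)K$ is traceless whenever $K$ is, the
space $\cK_{k,s}$ is a submodule.

Its elements $S$ satisfy $G^{2s+1}S\in(R^{s+1})$, and it meets $(R^{s+1})$ only
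in $0$. So it is finite dimensional by Lemma~\ref{finite}, and generated by
constant symbols by Lemma~\ref{generate}. This gives
$\cK\subset\langle\bbR[\xi]\rangle$. Conversely, the harmonic components of a
constant symbol are constant, hence killed by $G$, so that
$\bbR[\xi]\subset\cK$.
\end{proof}

\subsection{Quantization of the classical symmetries}

It remains to see that quantization passes to the quotients. This is
\cite[Lemma 3.7]{Mic14}. We derive it from Theorem~\ref{DLO} alone.

\begin{lem}\label{quotient}
We have $\cQ^{\lambda,\lambda}\big((R^\ell)\big)=(P_\ell)$.
\end{lem}
\begin{proof}
Write $\cQ=\cQ^{\lambda,\lambda}$ and
$\cS'=\bigoplus_k\bigoplus_{s<\ell}\cS_{k,s}$, so that $\cS=\cS'\oplus(R^\ell)$
as graded $\fg$-modules. By \eqref{ideal} and induction on $k$,
$$
\cD_k=\big(\cQ(\cS')\cap\cD_k\big)\oplus\big((P_\ell)\cap\cD_k\big),
$$
and $\sigma_k$ maps the two summands to $\cS'$ and $(R^\ell)$ respectively. The
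projection $\pi$ of $\cD^{\lambda,\lambda}$ onto $(P_\ell)$ along $\cQ(\cS')$
is thus equivariant, and $\sigma_k(\pi\cQ(S))=S$ for
$S\in(R^\ell)\cap\cS_k$. Hence the map equal to $\cQ$ on $\cS'$ and to
$\pi\cQ$ on $(R^\ell)$ is an equivariant quantization. By uniqueness it equals
$\cQ$, so $\cQ\big((R^\ell)\big)\subset(P_\ell)$. Both spaces are complements
of $\cQ(\cS')$ in $\cD$, and they must coincide.
\end{proof}

\begin{thm}[Michel]\label{main}
Let $n\geq3$ and $\ell\geq1$. The isomorphism
$\cS/(R^\ell)\to\cD^{\lambda,\lambda}/(P_\ell)$ induced by
$\cQ^{\lambda,\lambda}$ restricts to an isomorphism of $\fg$-modules
$$
\cQ^{\lambda,\lambda}:\cK^\ell\longrightarrow\cA
$$
from the $s$-generalized conformal Killing tensors with $s<\ell$ onto the
higher symmetries of $P_\ell$. Furthermore,
\begin{equation}\label{intertwine}
P_\ell\,\cQ^{\lambda,\lambda}(K)=\cQ^{\mu,\mu}(K)\,P_\ell
\qquad\text{for all }K\in\cK .
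\end{equation}
\end{thm}
\begin{proof}
The induced map exists and is an isomorphism of $\fg$-modules by
Lemma~\ref{quotient}. By \eqref{constant}, it sends the image of $\bbR[\xi]$
onto the image of $\bbR[\partial]$. The former generates $\cK^\ell$ by
Proposition~\ref{classical}, and the latter generates $\cA$ by
Proposition~\ref{quantum}. This proves the first assertion.

By \eqref{invariance}, the map
$S\mapsto P_\ell\,\cQ^{\lambda,\lambda}(S)-\cQ^{\mu,\mu}(S)\,P_\ell$ is
equivariant from $\cS$ to $\cD^{\lambda,\mu}$. By \eqref{constant}, it sends
$K\in\bbR[\xi]$ to $[\Delta^\ell,K(\partial)]=0$. Its kernel therefore contains
$\langle\bbR[\xi]\rangle=\cK$.
\end{proof}

\section{Algebras of symmetries}

Nothing in this section is needed for Theorem~\ref{main}. The map
$X\mapsto X^i\xi_i$ extends to an algebra morphism $\jmath:\rS(\fg)\to\cS$ on
the symmetric algebra, and $X\mapsto L^\nu_X$ extends to an algebra morphism
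$L^\nu:\fU(\fg)\to\cD^{\nu,\nu}$ on the enveloping algebra. Both are
equivariant for the adjoint action.

\subsection{Generation by conformal vector fields}

We recover the following known result, see \cite{Eas05,GSi12,Mic14,LSt17}. The
proof does not use quantization.

\begin{cor}
We have $\cK=\jmath(\rS(\fg))$, and $L^\lambda$ induces a surjection from
$\fU(\fg)$ onto $\cA$.
\end{cor}
\begin{proof}
The submodule $\jmath(\rS(\fg))$ contains $\jmath(\rS(\ft))=\bbR[\xi]$. It is a
sum of finite dimensional submodules, so it equals $\langle\bbR[\xi]\rangle$ by
Lemma~\ref{generate}, and this is $\cK$ by Proposition~\ref{classical}. The
submodule $L^\lambda(\fU(\fg))$ consists of higher symmetries and contains
$\bbR[\partial]$, so Proposition~\ref{quantum} gives the second assertion.
\end{proof}

\subsection{The correspondence as a symmetrization map}

Let $\Sym:\rS(\fg)\to\fU(\fg)$ be the symmetrization map, which is equivariant,
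and let $V=\langle\rS(\ft)\rangle\subset\rS(\fg)$.

\begin{prop}
The map $\jmath:V\to\cK$ is bijective. For all $\nu\in\bbR$, the restriction of
$\cQ^{\nu,\nu}$ to $\cK$ is
$q^\nu=L^\nu\circ\Sym\circ(\jmath|_V)^{-1}$.
\end{prop}
\begin{proof}
Surjectivity follows from Proposition~\ref{classical}. The eigenvalues of
$\ad E$ on $\fg$ are $-1,0,1$, and the first has eigenspace $\ft$. So
$\rS_k(\ft)$ is the whole eigenspace of $E$ in $\rS_k(\fg)$ for the eigenvalue
$-k$. By Weyl's theorem, there is an equivariant projection of
$\langle\rS_k(\ft)\rangle$ onto its intersection with $\ker\jmath$. It maps
$\rS_k(\ft)$ into $\rS_k(\ft)\cap\ker\jmath=0$, hence is zero. As $\jmath$ is
graded, it is injective on $V$. Finally, $q^\nu$ is equivariant and sends
$K\in\bbR[\xi]$ to $K(\partial)$. By \eqref{constant} and
Proposition~\ref{classical}, it agrees with $\cQ^{\nu,\nu}$ on $\cK$.
\end{proof}

\begin{rmk}
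The construction of $q^\nu$ does not involve Theorem~\ref{DLO}, and neither
does the proof of the isomorphism $\cK^\ell\simeq\cA$ and of
\eqref{intertwine} if $q^\nu$ is used in place of $\cQ^{\nu,\nu}$. Indeed, for
$s\geq\ell$ the module $\cK_{k,s}$ is generated by constant multiples of
$R^\ell$, so $q^\lambda$ maps it into $(P_\ell)$. The induced map on $\cK^\ell$
is injective by \eqref{ideal}, since $q^\lambda$ preserves principal symbols,
and the proof of Theorem~\ref{main} then applies. Thus Theorem~\ref{DLO} only
serves to relate this correspondence to the quantization of all symbols.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BGr13} X.~Bekaert and M.~Grigoriev, \emph{Higher order singletons,
partially massless fields and their boundary values in the ambient approach},
Nuclear Phys. B \textbf{876} (2013), 667--714.

\bibitem{Bol49} G.~Bol, \emph{Invarianten linearer Differentialgleichungen},
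Abh. Math. Sem. Univ. Hamburg \textbf{16} (1949), 1--28.

\bibitem{BKM76} C.~P.~Boyer, E.~G.~Kalnins and W.~Miller, Jr., \emph{Symmetry
and separation of variables for the Helmholtz and Laplace equations}, Nagoya
Math. J. \textbf{60} (1976), 35--80.

\bibitem{DLO99} C.~Duval, P.~Lecomte and V.~Ovsienko, \emph{Conformally
equivariant quantization: existence and uniqueness}, Ann. Inst. Fourier
\textbf{49} (1999), 1999--2029; arXiv:math/9902032.

\bibitem{Eas05} M.~Eastwood, \emph{Higher symmetries of the Laplacian}, Ann. of
Math. (2) \textbf{161} (2005), 1645--1665.

\bibitem{ELe08} M.~Eastwood and T.~Leistner, \emph{Higher symmetries of the
square of the Laplacian}, IMA Vol. Math. Appl. \textbf{144}, Springer, 2008,
319--338.

\bibitem{GSi12} A.~R.~Gover and J.~\v{S}ilhan, \emph{Higher symmetries of the
conformal powers of the Laplacian on conformally flat manifolds}, J. Math.
Phys. \textbf{53} (2012), 032301.

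\bibitem{Lep77} J.~Lepowsky, \emph{A generalization of the
Bernstein--Gelfand--Gelfand resolution}, J. Algebra \textbf{49} (1977),
496--511.

\bibitem{LSt17} T.~Levasseur and J.~T.~Stafford, \emph{Higher symmetries of
powers of the Laplacian and rings of differential operators}, Compos. Math.
\textbf{153} (2017), 678--716.

\bibitem{Mic14} J.-P.~Michel, \emph{Higher symmetries of the Laplacian via
quantization}, Ann. Inst. Fourier \textbf{64} (2014), 1581--1609;
arXiv:1107.5840.

\bibitem{NPr90} A.~G.~Nikitin and O.~I.~Prilipko, \emph{Generalized Killing
tensors and symmetry of Klein--Gordon--Fock equations}, preprint, Institute of
Mathematics, Kiev, 1990.

\bibitem{SSh92} A.~V.~Shapovalov and I.~V.~Shirokov, \emph{Symmetry algebras of
linear differential equations}, Theoret. and Math. Phys. \textbf{92} (1992),
697--703.

\bibitem{Sli26} A.~Slipper, \emph{Geometrization of the Schr\"odinger model for
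the minimal representation of an even orthogonal group: the de Rham setting},
arXiv:2604.11023.

\bibitem{Smi70} K.~T.~Smith, \emph{Formulas to represent functions by their
derivatives}, Math. Ann. \textbf{188} (1970), 53--77.

\bibitem{Spe69} D.~C.~Spencer, \emph{Overdetermined systems of linear partial
differential equations}, Bull. Amer. Math. Soc. \textbf{75} (1969), 179--239.

\end{thebibliography}

\end{document}
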